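# Sharp Convergence of the Generalized Wendland Covariance Model to the Matérn Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a reparameterization, the compactly supported generalized Wendland correlation functions tend uniformly to the Matérn correlation functions as a shape parameter $\mu$ grows. We determine the error in this limit. For the whole range of smoothness we give explicit upper and lower bounds at every distance, and their leading terms agree. The uniform error is therefore of exact order $1/\mu$, with a known constant, and no other choice of support improves this order.

We also show that the spectral densities converge in relative error, uniformly over all frequencies. The loss of kriging efficiency is then $O(\mu^{-2})$ for every design. In dimension $d\le3$ the Gaussian measures merge in total variation exactly when the observed region has volume $o(\mu^2)$, and we find the limit at this threshold. For $d\ge4$ they are always orthogonal. A different reparameterization restores convergence for $4\le d\le7$, and none does for $d\ge8$.

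## 1. Introduction

Likelihood inference and kriging for a Gaussian random field (RF) require a parametric covariance function. The usual choice is the Matérn family $\mathcal M_{\nu+1/2,\beta}$, which controls smoothness continuously and has a simple spectral density [16]. Its covariance matrices are dense, which makes it expensive for large datasets.

The generalized Wendland family $\mathcal{GW}_{\nu,\mu,\delta}$ [12] offers the same control of smoothness and vanishes beyond distance $\delta$, so it yields sparse matrices. In dimension at most three, suitably matched members of the two families give equivalent Gaussian measures [5]. Starting from that fact, Bevilacqua, Caamaño-Carrillo and Porcu [3] introduced

$$
\varphi_{\nu,\mu,\beta}=\mathcal{GW}_{\nu,\mu,\beta\delta_\mu},\qquad \delta_\mu=\left(\frac{\Gamma(\mu+2\nu+1)}{\Gamma(\mu)}\right)^{1/(2\nu+1)} .
$$

Their main result, Theorem 3 of [3], states that $\varphi_{\nu,\mu,\beta}\to\mathcal M_{\nu+1/2,\beta}$ uniformly as $\mu\to\infty$, for fixed $\nu\ge0$. They studied the speed of convergence numerically.

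The theorem has since been extended to $\nu>-1/2$ [4], and to models with hole effects, together with uniform convergence of the spectral densities [11]. Related limits hold in the Gauss hypergeometric class [2, 10]. As far as we know, none of these works gives a rate. The exception is the case $\nu=0$, where the classical inequality $0\le e^{-r}-(1-r/\mu)^\mu\le r^2e^{-r}/\mu$ for $0\le r\le\mu$ applies [17, §12.2].

This paper proves that, for all $\nu>-1/2$, $\mu\ge1$ and $r\ge0$,

$$
\frac{(r/\beta)^2}{2\mu+4\nu+8+(r/\beta)^2}\;\le\;1-\frac{\varphi_{\nu,\mu,\beta}(r)}{\mathcal M_{\nu+1/2,\beta}(r)}\;\le\;\frac{(r/\beta)^2}{\max\{2\mu-6,\ \mu/5\}} .
$$

Both sides are asymptotic to $r^2/(2\beta^2\mu)$.

Closeness of correlation functions does not by itself control predictions or likelihoods, because these depend on high frequencies. We therefore also find the exact first-order relative error of the spectral densities. From it we obtain bounds for kriging that hold for every design, and the asymptotics of the Kullback–Leibler and total variation distances.

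For two Matérn models, equivalence of measures changes character at dimension four [1, 15, 18]. Castruccio [6] has given a general identifiability criterion in terms of the high-frequency expansion of the spectral density. Our thresholds $d=4$ and $d=8$ are instances of the same mechanism, and our proof of orthogonality uses localized Fourier coefficients as in Pillai [15].

Section 2 collects the background. Section 3 contains the bounds for the correlation functions. Section 4 treats spectral densities, kriging and Gaussian measures. Section 5 compares the bounds with the computations in [3], and Section 6 concludes.

## 2. Matérn and generalized Wendland covariance models

### 2.1. Gaussian RFs and notation

All RFs are Gaussian, centered, stationary and isotropic on $\mathbb R^d$. The spectral density $\widehat C$ of a covariance function $C$ is defined by $C(\|x\|)=\int e^{i\langle z,x\rangle}\widehat C(z)\,dz$. Since $\beta$ only rescales distance, we take $\beta=1$. Throughout,

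$$
\nu>-\tfrac12,\qquad a=2\nu+1,\qquad \lambda=\frac{a+d}2,\qquad \psi=\Gamma'/\Gamma,\qquad \vartheta=x\frac{d}{dx}.
$$

Both families are images of the transform

$$
I[p](r)=\frac1{\Gamma(a)}\int_r^\infty(x^2-r^2)^\nu p(x)\,dx .
$$

### 2.2. The Matérn family

Write $M(r)=\mathcal M_{\nu+1/2,1}(r)=2^{1/2-\nu}\,r^{\nu+1/2}\,\mathcal K_{\nu+1/2}(r)/\Gamma(\nu+\frac12)$. Formula 10.32.8 of [14] and the modified Bessel equation give

$$
M=I[e^{-x}],\qquad \vartheta(\vartheta-a)M=r^2M. \tag{1}
$$

The spectral density is $f(z)=c\,(1+\|z\|^2)^{-\lambda}$, with $c=\Gamma(\lambda)/\{\pi^{d/2}\Gamma(a/2)\}$. It satisfies

$$
f(z)/f(z+v)\le(1+\|v\|)^{2\lambda}. \tag{2}
$$

### 2.3. The generalized Wendland family

For $\mu>0$ we have $\mathcal{GW}_{\nu,\mu,\delta}(r)=F_\mu(r/\delta)$, where $F_\mu(x)=0$ for $x\ge1$ and

$$
F_\mu(x)=\frac1{B(a,\mu)}\int_x^1(u^2-x^2)^\nu(1-u)^{\mu-1}\,du,\qquad 0\le x<1. \tag{3}
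$$

For $\nu>0$, integration by parts gives the definition used in [3]. For $\nu=0$ this is $(1-x)^\mu$, and for $\nu<0$ it is the continuation studied in [4]. Positive definiteness on $\mathbb R^d$ requires $\mu\ge\lambda$, and it holds when $\mu\ge\max\{1,\lambda\}$ [2, Section 2].

The substitution $u=x+(1-x)s$ shows that $F_\mu$ is smooth on $(0,1)$. It also shows that $F_\mu(x)$ is continuous in $(\mu,x)$ for $\mu\ge1$ and $x\ge0$. We put

$$
C_{\mu,\delta}(r)=I\big[(1-x/\delta)_+^{\mu-1}\big](r)=(\delta/\delta_\mu)^aF_\mu(r/\delta),\qquad \varphi_\mu=C_{\mu,\delta_\mu}=\varphi_{\nu,\mu,1}. \tag{4}
$$

Note that $\log\delta_\mu=a^{-1}\int_0^a\psi(\mu+u)\,du$. The function $\psi$ is concave, and $\log(x-\frac12)<\psi(x)<\log x$. Hence, for $\mu\ge1$,

$$
(\mu-\tfrac12)(\mu+a-\tfrac12)\le\delta_\mu^2\le(\mu+\tfrac a2)^2,\qquad \frac{\delta_{\mu+1}}{\delta_\mu}=\Big(1+\frac a\mu\Big)^{1/a}\le e^{1/\mu}. \tag{5}
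$$

Also $\delta_\mu=\mu+\nu+O(1/\mu)$ for fixed $\nu$. By (1), (4) and dominated convergence, $\varphi_\mu(r)\to M(r)$ for each $r$.

### 2.4. Equivalence of Gaussian measures

Let $P(C)$ be the law of the RF with covariance $C$ on a bounded set $D$. Let $\mathcal H_D$ be the closed span in $L^2(f\,dz)$ of the functions $e^{i\langle z,x\rangle}$, $x\in D$, and let $\Pi$ be the orthogonal projection onto it. For a bounded function $h$, put $T_hu=\Pi(hu)$ on $\mathcal H_D$.

Suppose that $\widehat C=(1+h)f$. We use the following form of the Feldman–Hájek theorem [13, Chapter III].

* The measures $P(C)$ and $P(M)$ are equivalent or orthogonal.
* If they are equivalent, the form $\int hu\bar vf\,dz$ on $\mathcal H_D$ is represented by a Hilbert–Schmidt operator.
* If $\sup|h|<1$ and $T_h$ is Hilbert–Schmidt, with eigenvalues $\varepsilon_i$, then they are equivalent and

$$
\log\frac{dP(C)}{dP(M)}=\frac12\sum_i\Big\{\frac{\varepsilon_i}{1+\varepsilon_i}\xi_i^2-\log(1+\varepsilon_i)\Big\}, \tag{6}
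$$

where the $\xi_i$ are independent standard normal variables under $P(M)$.

In the last case the Kullback–Leibler divergence of $P(C)$ from $P(M)$ is $\mathrm{KL}=\frac12\sum\{\varepsilon_i-\log(1+\varepsilon_i)\}$. The total variation distance satisfies

$$
\tfrac1{100}\min\{1,\|T_h\|_{HS}\}\le \mathrm{TV}\le\tfrac32\min\{1,\|T_h\|_{HS}\}. \tag{7}
$$

For finite $D$ this is Theorem 1.1 of [9]. The general case follows by taking suprema over finite subsets.

## 3. Sharp bounds for the correlation functions

The proof rests on an exact formula for $\varphi_{\mu+1}-\varphi_\mu$. Four preliminary results lead to the main theorem.

**Lemma 1.** *The function $F_\mu$ is nonincreasing for $\mu\ge1$. With $n=\mu+a$, and for $x\neq1$,*

$$
(n-\vartheta)F_{\mu+1}=nF_\mu\quad(\mu>0),\qquad \vartheta(\vartheta-a)F_{\mu+1}=n(n-1)x^2F_{\mu-1}\quad(\mu>1). \tag{8}
$$

*For $\mu>1$, both $F_{\mu+1}$ and its derivative are locally absolutely continuous on $(0,\infty)$. For $m>2$ and $0<x<1$,*

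$$
(1-x^2)\,\vartheta(\vartheta-a)F_m=x^2\big\{(m+a-1)(m+a-2)F_m-(2m+a-3)\vartheta F_m\big\}. \tag{9}
$$

*Proof.* Putting $s^2=u^2-x^2$ in (3) gives the integrand $s^a(s^2+x^2)^{-1/2}(1-\sqrt{s^2+x^2})_+^{\mu-1}$ on $s>0$. This is nonincreasing in $x$ when $\mu\ge1$.

Putting $u=xy$ instead gives $F_\mu=\Gamma(n)x^aJ_\mu/\Gamma(a)$, where

$$
J_\mu(x)=\frac1{\Gamma(\mu)}\int_1^\infty(y^2-1)^\nu(1-xy)_+^{\mu-1}\,dy .
$$

By Tonelli's theorem, $J_{\mu+1}$ is the integral of its derivative under the integral sign. The same holds for $J_{\mu+1}'$ when $\mu>1$. Direct differentiation gives $(\mu-\vartheta)J_{\mu+1}=J_\mu$. Integration by parts gives

$$
J_{\mu+1}''-J_{\mu-1}=\frac1{\Gamma(\mu-1)}\int_1^\infty(y^2-1)^{\nu+1}(1-xy)_+^{\mu-2}\,dy=-\frac{a+1}xJ_{\mu+1}' ,
$$

that is, $\vartheta(\vartheta+a)J_{\mu+1}=x^2J_{\mu-1}$. Multiplying by $x^a$ yields (8).

Finally, the first identity in (8) gives $n(n-1)F_{\mu-1}=(n-1-\vartheta)(n-\vartheta)F_{\mu+1}$. Inserting this into the second gives (9), with $m=\mu+1$. ∎

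**Lemma 2.** *The function $Q=-\vartheta M/M$ is positive and increasing, and $Q^2-Q\le r^2\le Q^2+aQ$.*

*Proof.* We have $Q=r\mathcal K_{\nu-1/2}(r)/\mathcal K_{\nu+1/2}(r)>0$, and $Q/r\to1$ as $r\to\infty$. By (1), $\vartheta Q=Q^2+aQ-r^2$.

Thus $\vartheta^2Q=(2Q+a)\vartheta Q-2r^2$, which is negative wherever $\vartheta Q\le0$. If $\vartheta Q\le0$ at one point, then $Q$ decreases from there on, which is impossible. Hence $\vartheta Q>0$ and $r^2<Q^2+aQ$.

Now put $p=Q/r$. The inequality $Q^2-Q>r^2$ reads $p(p-1/r)>1$, and it implies $p>1$ and $\vartheta p>0$. If it held at one point, it would therefore persist for all larger $r$, with $p$ increasing. This contradicts $p\to1$. ∎

**Lemma 3.** *Let $j>1$ be real, let $n=j+a$, and put $\tau(\delta)=\{1-(\delta/\delta_{j+1})^a\}/a$. Then*

$$
\varphi_{j+1}(r)-\varphi_j(r)=n(n-1)r^2\int_{\delta_j}^{\delta_{j+1}}\tau(\delta)F_{j-1}(r/\delta)\,\frac{d\delta}{\delta^3}. \tag{10}
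$$

*Consequently $\varphi_j\le\varphi_{j+1}\le M$, and*

$$
\frac{(n-1)r^2}{2n\delta_{j+1}^2}\,\varphi_j(r)\le\varphi_{j+1}(r)-\varphi_j(r)\le\frac{(n-1)r^2}{2j}\sup_{\delta_j\le\delta\le\delta_{j+1}}\frac{F_{j-1}(r/\delta)}{\delta^2}. \tag{11}
$$

*Proof.* We have $\tau(\delta_j)=1/n$, $\tau(\delta_{j+1})=0$ and $\delta\tau'=a\tau-1$. With $x=r/\delta$, define

$$
G(\delta)=F_{j+1}(x)-\tau(\delta)\,\vartheta F_{j+1}(x).
$$

Then $G(\delta_{j+1})=\varphi_{j+1}(r)$, and $G(\delta_j)=\varphi_j(r)$ by (8). Differentiation gives

$$
\delta G'(\delta)=\tau(\delta)\,\vartheta(\vartheta-a)F_{j+1}(x). \tag{12}
$$

Now (8) gives (10). Hence $\varphi_{j+k}$ increases with the integer $k$, and its limit is $M$.

Next,

$$
\int_{\delta_j}^{\delta_{j+1}}\tau\,\frac{d\delta}\delta=\int_0^{1/n}\frac{\tau\,d\tau}{1-a\tau}\in\Big[\frac1{2n^2},\frac1{2nj}\Big].
$$

Since $F_j$ is nonincreasing, (8) gives $F_{j-1}(r/\delta)\ge F_j(r/\delta)\ge\varphi_j(r)$ for $\delta\ge\delta_j$. These two facts prove (11). ∎

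The next lemma controls the supremum in (11), uniformly in $\nu$.

**Lemma 4.** *For $m>2$ let $S_m(\delta)=\sup_{r\ge0}F_m(r/\delta)/M(r)$. If $q\ge0$ and $0<\delta'\le\delta\le m+a/2+q-2$, then*

$$
S_m(\delta)\le(\delta/\delta')^qS_m(\delta').
$$

*Proof.* Since $S_m\ge1$, we may assume $S_m(\delta)>1$. The supremum is then attained at some $r\in(0,\delta)$. At $x=r/\delta$, the first- and second-order conditions for a maximum, together with (1), give

$$
\vartheta F_m=-Q(r)F_m,\qquad \vartheta(\vartheta-a)F_m\le r^2F_m .
$$

By (9), $(m+a-1)(m+a-2)+(2m+a-3)Q\le\delta^2-r^2$. Lemma 2 then gives

$$
\delta^2\ge Q^2+(2m+a-4)Q+(m+a-1)(m+a-2)\ge(Q+m+a/2-2)^2 .
$$

Thus $Q(r)\le q$. Put $\theta=\delta'/\delta$. Since $Q$ is increasing,

$$
F_m(r/\delta)=F_m(\theta r/\delta')\le S_m(\delta')M(\theta r)\le S_m(\delta')\,\theta^{-q}M(r).\qquad∎
$$

We can now prove the main result.

**Theorem 1.** *For all $\nu>-1/2$, $\mu\ge1$ and $r\ge0$,*

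$$
\frac{r^2}{2\mu+4\nu+8+r^2}\le1-\frac{\varphi_\mu(r)}{M(r)}\le\frac{r^2}{\max\{2\mu-6,\ \mu/5\}}. \tag{13}
$$

*Proof.* By continuity we may assume $\mu>1$. Below, $j$ runs through $\mu,\mu+1,\dots$, and $n=j+a$.

*The lower bound.* For $j\ge\mu+1$ we have $n\ge2$, and $\delta_{j+1}\le n+1$ by (5). Hence

$$
\frac{n-1}{2n\delta_{j+1}^2}\ge\frac{n-1}{2n(n+1)^2}\ge\frac1{2(n+2)(n+3)},
$$

where the last inequality is equivalent to $n^2\ge3$. The terms on the right sum to $1/\{2(\mu+a+3)\}$. Summing (11) and using $\varphi_j\ge\varphi_\mu$ gives $M-\varphi_\mu\ge r^2\varphi_\mu/(2\mu+4\nu+8)$. This is the lower bound.

*The upper bound $r^2/(2\mu-6)$, for $\mu>3$.* Lemma 3 gives $S_{j-1}(\delta_{j-1})=1$. By (5), Lemma 4 applies with $m=j-1$, taking $q=3$ on $[\delta_{j-1},\delta_j]$ and $q=4$ on $[\delta_j,\delta_{j+1}]$. For $\delta\in[\delta_j,\delta_{j+1}]$ we obtain

$$
\frac{S_{j-1}(\delta)}{\delta^2}\le\frac1{\delta_{j-1}^2}\,\frac{\delta_j}{\delta_{j-1}}\Big(\frac\delta{\delta_j}\Big)^2\le\frac{e^{1/(j-1)+2/j}}{(j-\frac32)(n-\frac32)} .
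$$

Since $(n-1)/(n-\frac32)\le(j-1)/(j-\frac32)$, (11) gives

$$
\frac{\varphi_{j+1}(r)-\varphi_j(r)}{r^2M(r)}\le\frac{(j-1)\,e^{1/(j-1)+2/j}}{2j(j-\frac32)^2}\le\frac1{2(j-2)(j-3)}. \tag{14}
$$

To check the last inequality, multiply by $2j^2$ and expand both logarithms in powers of $1/j$. The coefficients of $1/j$ both equal $5$. For $k\ge2$, the coefficients of $j^{-k}/k$ are $2(3/2)^k+k-1$ on the left and $3^k+2^k$ on the right, and the first is the smaller.

The right side of (14) sums to $1/(2\mu-6)$.

*The upper bound $5r^2/\mu$.* This is trivial for $r\ge\delta_\mu$, because $\delta_\mu\ge\mu/2$. Let $r<\delta_\mu$ and put $w_j=1-r^2/\delta_j^2$.

Insert (9), with $m=j+1$, into (12). Since $\tau n(n-1)\le n-1\le2j+a-1$ and $\vartheta F_{j+1}\le0$,

$$
\delta G'(\delta)\le(j+\nu)\frac{2x^2}{1-x^2}\,G(\delta).
$$

Integration gives $\varphi_j(r)/\varphi_{j+1}(r)\ge(w_j/w_{j+1})^{j+\nu}$. Multiplying these inequalities, and using $w_j\le1$,

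$$
\frac{\varphi_\mu(r)}{M(r)}\ge w_\mu^{\mu+a/2}\prod_{j\ge\mu+1}w_j\ge1-r^2\Big\{\frac{\mu+a/2}{\delta_\mu^2}+\sum_{j\ge\mu+1}\frac1{\delta_j^2}\Big\}.
$$

By (5), the first term in braces is at most $\mu/(\mu-\frac12)^2\le4/\mu$. The sum is at most $\sum_{j\ge\mu+1}1/\{j(j-1)\}=1/\mu$. ∎

Every valid model has $\mu\ge\nu+1$. So for valid models with $\mu\ge1$, the relative error is within absolute constant factors of $\min\{1,r^2/\mu\}$. The uniform error also follows.

**Corollary 1.** *Let $c_\nu=\frac12\max_rr^2M(r)$. For $\mu\ge1$,*

$$
\frac{c_\nu}{\mu+4\nu+7}\le\|M-\varphi_\mu\|_\infty\le\frac{c_\nu}{\max\{\mu-3,\ \mu/10\}}. \tag{15}
$$

*In particular, $\mu\|M-\varphi_\mu\|_\infty\to c_\nu$ for fixed $\nu$. If $\nu$ varies as $\mu\to\infty$, the error tends to zero if and only if $\nu/\mu\to0$.*

*Proof.* At the maximizer of $r^2M$ we have $Q=2$, so $r^2\le4\nu+6$ by Lemma 2. Now (15) follows from (13).

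By (1), $c_\nu\le\int_0^\infty rM(r)\,dr=a$. For $\nu\ge1$, inserting $(1-r^2/x^2)_+^\nu\ge1-\nu r^2/x^2$ into (1) gives $M(r)\ge1-r^2/\{2(a-2)\}$. Hence $c_\nu\ge(a-2)/4$. These two bounds and (15) give the last assertion. ∎

A different support cannot improve the order $1/\mu$, but it does remove the restriction on $\nu$.

**Proposition 1.** *(i) For fixed $\nu$,*

$$
\liminf_{\mu\to\infty}\ \mu\inf_{\delta>0}\|\mathcal{GW}_{\nu,\mu,\delta}-M\|_\infty>0 .
$$

*(ii) For $\nu\ge2$, $\mu>0$ and $\delta=e^{\psi(\mu+a)}$, we have $\|\mathcal{GW}_{\nu,\mu,\delta}-M\|_\infty\le8/(\mu+2\nu)$.*

*Proof.* (i) Otherwise $\|\varphi_\mu(\theta_\mu\,\cdot)-M\|_\infty=o(1/\mu)$ along a sequence, and necessarily $\theta_\mu\to1$. For fixed $r>0$, Theorem 1 gives

$$
\frac{\varphi_\mu(\theta_\mu r)}{M(r)}-1=(1-\theta_\mu)Q(r)\{1+o(1)\}-\frac{r^2}{2\mu}\{1+o(1)\}.
$$

Thus $2\mu(1-\theta_\mu)\to r^2/Q(r)$ for every $r$. This is impossible, since $r^2/Q(r)$ is unbounded.

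(ii) Let $Y$ have the gamma distribution with shape $\mu+a$ and scale $1$. Then $E\{(\delta_\mu/Y)^a(1-x/Y)_+^{\mu-1}\}=e^{-x}$. By (1) and (4), $M(r)=E\,F_\mu(r/Y)$.

By (3), $F_\mu$ is a scale mixture of $H(x)=(1-x^2)_+^\nu$. For $u=x^2<1$,

$$
|\vartheta^2H|=4\nu u\,|\nu u-1|\,(1-u)^{\nu-2}\le16,
$$

because $(\nu u)^2(1-u)^{\nu-2}\le4$. The variable $\log Y$ has mean $\log\delta$ and variance $\psi'(\mu+a)\le1/(\mu+2\nu)$. A second-order Taylor bound in $\log Y$ finishes the proof. ∎

Together with (15) for $\nu<2$, part (ii) gives an error $O(1/(\mu+\nu))$ over the whole range $\mu\ge1$, $\nu>-1/2$. This includes the regime $\mu\asymp\nu\to\infty$, in which Chernih, Sloan and Womersley [7] proved convergence of the Wendland functions to a Gaussian.

## 4. Spectral densities and Gaussian measures

In this section $\nu$ and $d$ are fixed, constants may depend on them, and

$$
t=t(z)=(1+\|z\|^2)^{-1}.
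$$

### 4.1. Relative convergence of the spectral densities

**Lemma 5.** *Suppose that $p(x)=\int_{\mathbb R}e^{-(1+iy)x}\varrho(y)\,dy$ for $x\ge0$, where $\int(1+|y|)^{\lambda+12}|\varrho(y)|\,dy<\infty$. Put $b_k=(d^2/dx^2-1)^kp(0)$. Then, for all $z$,*

$$
\bigg|\frac{\widehat{I[p]}(z)}{f(z)}-\sum_{k=0}^3\binom{-\lambda}kb_kt^k\bigg|\le Ct^4\int y^4(1+y^2)^{4+\lambda/2}|\varrho(y)|\,dy .
$$

*Proof.* For real $s>0$ we have $I[e^{-sx}](r)=s^{-a}M(sr)$, whose spectral density is $c(s^2+\|z\|^2)^{-\lambda}$. Since $|I[e^{-sx}]|\le I[e^{-x\operatorname{Re}s}]$, this formula extends analytically to $\operatorname{Re}s>0$, and Fubini's theorem applies. With $u=(1+iy)^2-1=2iy-y^2$, we get

$$
\frac{\widehat{I[p]}(z)}{f(z)}=\int(1+tu)^{-\lambda}\varrho(y)\,dy,\qquad \int u^k\varrho(y)\,dy=b_k .
$$

For $y\ne0$, the line $\{1+\theta u:\theta\in\mathbb R\}$ meets the real axis only at $1$. Its distance from the origin is $2(4+y^2)^{-1/2}\ge(1+y^2)^{-1/2}$. Also $|u|\le2|y|(1+y^2)^{1/2}$. Taylor's formula for $(1+tu)^{-\lambda}$, with fourth-order remainder, now gives the claim. ∎

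For $p(x)=(1-x/\delta)_+^{\mu-1}$, put $e_k=\prod_{i=1}^k\{(\mu-i)/\delta\}$. Then

$$
b_0=1,\qquad b_1=e_2-1,\qquad b_2=e_4-2e_2+1,\qquad b_3=e_6-3e_4+3e_2-1. \tag{16}
$$

**Theorem 2.** *Let $\mu\to\infty$ and $\delta=\mu+O(1)$. Uniformly in $z\in\mathbb R^d$,*

$$
\frac{\widehat C_{\mu,\delta}(z)}{f(z)}-1=\lambda\Big\{1-\frac{(\mu-1)(\mu-2)}{\delta^2}\Big\}t-\frac{2\lambda(\lambda+1)}\mu t^2+O\Big(\frac{t^2}{\mu^2}\Big). \tag{17}
$$

*In particular,*

$$
\frac{\widehat\varphi_\mu(z)}{f(z)}-1=\frac{g(z)}\mu+O\Big(\frac t{\mu^2}\Big),\qquad g=\lambda t\,\{2\nu+3-2(\lambda+1)t\}. \tag{18}
$$

*Proof.* By Laplace inversion, Lemma 5 applies for $\mu>\lambda+13$ with

$$
\varrho(y)=\frac{\Gamma(\mu)\delta^{1-\mu}}{2\pi}\,e^{\delta(1+iy)}(1+iy)^{-\mu}.
$$

Stirling's formula gives $|\varrho(y)|\le C\sqrt\mu\,(1+y^2)^{-\mu/2}$. The integral in the remainder is therefore at most $C\sqrt\mu\,B\big(\frac52,\frac{\mu-\lambda-13}2\big)=O(\mu^{-2})$.

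Write $\delta=\mu+\Delta$. Then $e_k=1-\{k\Delta+k(k+1)/2\}/\mu+O(\mu^{-2})$. By (16),

$$
b_1=-\frac{2\Delta+3}\mu+O(\mu^{-2}),\qquad b_2=-\frac4\mu+O(\mu^{-2}),\qquad b_3=O(\mu^{-2}).
$$

This proves (17). For $\delta=\delta_\mu$ we have $\Delta=\nu+O(1/\mu)$, which gives (18). ∎

The minimum of $g$ is $-d\lambda$ and its maximum is $\gamma=\lambda(2\nu+3)^2/\{8(\lambda+1)\}$. Hence

$$
A_\mu:=\inf\frac{\widehat\varphi_\mu}f=1-\frac{d\lambda}\mu+O(\mu^{-2}),\qquad B_\mu:=\sup\frac{\widehat\varphi_\mu}f=1+\frac\gamma\mu+O(\mu^{-2}).
$$

**Corollary 2.** *Let $\mu$ be large enough that $A_\mu>0$. For any finite set of sites, let $R_\mu$ and $R_\infty$ be the correlation matrices under $\varphi_\mu$ and $M$. Then $A_\mu R_\infty\preceq R_\mu\preceq B_\mu R_\infty$, and neither constant can be improved for all designs simultaneously.*

*Suppose that the RF has correlation $M$ and that simple kriging is carried out with $\varphi_\mu$. For any design and prediction site, the mean squared error is at most the optimal one multiplied by*

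$$
\frac{(A_\mu+B_\mu)^2}{4A_\mu B_\mu}=1+\frac{(d\lambda+\gamma)^2}{4\mu^2}+O(\mu^{-3}).
$$

*Proof.* The quadratic forms of the two matrices are $\int|u|^2\widehat\varphi_\mu$ and $\int|u|^2f$, for trigonometric polynomials $u$. These polynomials are dense in $L^2(f\,dz)$, which proves the first statement.

The second follows from a bound of Cleveland [8], whose short proof we include. Let $u_0,u_1\in L^2(f\,dz)$ represent the optimal and the misspecified errors. Put $v=u_1-u_0$ and $\rho=\widehat\varphi_\mu/f$. The normal equations give $\langle u_0,v\rangle=\langle\rho u_1,v\rangle=0$. Hence

$$
\|v\|^2=\Big\langle\Big(1-\frac{2\rho}{A_\mu+B_\mu}\Big)u_1,\,v\Big\rangle\le\frac{B_\mu-A_\mu}{B_\mu+A_\mu}\|u_1\|\,\|v\| .
$$

Now use $\|u_0\|^2=\|u_1\|^2-\|v\|^2$. ∎

Theorem 2 also covers the hole effect models of [11]. By Propositions 1 and 2 there, the ratio of their spectral densities, with hole index $k$, equals the ordinary ratio in dimension $d+2k$. Taking $\delta=\mu$ in (17), and noting that $(\mu/\delta_\mu)^a=1+O(1/\mu)$, shows that the limits in Proposition 4 of [11] hold at rate $O(1/\mu)$.

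### 4.2. Convergence of the Gaussian measures

Let $\Omega$ be a nonempty bounded open set whose boundary has Lebesgue measure zero. We observe the RF on $D=L\Omega$, with $L\ge1$. Constants may now depend on $\Omega$.

For $\chi\in C_c^\infty(\mathbb R^d)$, put $\widehat\chi(v)=(2\pi)^{-d}\int e^{i\langle v,x\rangle}\chi(x)\,dx$ and $\chi_L=\chi(\cdot/L)$. If $\chi$ is supported in $\Omega$, then the functions

$$
u_k(z)=f(k)^{-1/2}\,\widehat{\chi_L}(z-k),\qquad k\in\mathbb R^d,
$$

belong to $\mathcal H_D$.

**Lemma 6.** *Let $h$ be real, even, bounded and continuous. Let $\chi\in C_c^\infty(\Omega)$ be nonzero, with $0\le\chi\le1$.*

*(i) Every Hilbert–Schmidt operator $T$ on $\mathcal H_D$ satisfies*

$$
\|T\|_{HS}^2\ge(1+C_\chi/L)^{-2}\int\frac{|\langle Tu_k,u_k\rangle|^2}{\|u_k\|^2}\,dk .
$$

*(ii) Suppose that $h(z)\sim b\|z\|^{-\alpha}$ at infinity, with $b\ne0$ and $\alpha\ge0$. For fixed $L$, as $\|k\|\to\infty$, we have $\|u_k\|^2\to L^d\|\widehat\chi\|_2^2$ and $\langle hu_k,u_k\rangle\sim L^d\|\widehat\chi\|_2^2\,h(k)$.*

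*(iii) If $h\in L^2(\mathbb R^d)$, then $\|T_h\|_{HS}^2\le CL^d\|h\|_2^2$. Moreover, $L^{-d}\|T_h\|_{HS}^2\to(2\pi)^{-d}|\Omega|\,\|h\|_2^2$ as $L\to\infty$.*

*Proof.* (i) The map $u\sqrt f\mapsto(\langle u,u_k\rangle)_k$ is an integral operator on $L^2(\mathbb R^d)$, with kernel $\overline{\widehat{\chi_L}(z-k)}\,\{f(z)/f(k)\}^{1/2}$. Without the last factor it is a convolution of norm $\sup\chi\le1$. By (2) and Young's inequality, the last factor changes the norm by at most

$$
\int|\widehat\chi(v)|\,\{(1+\|v\|/L)^\lambda-1\}\,dv\le C_\chi/L .
$$

Thus $\int|\langle u,u_k\rangle|^2dk\le(1+C_\chi/L)^2\|u\|^2$. Apply this to $u=T^*\phi_i$, for an orthonormal basis $(\phi_i)$ of $\mathcal H_D$, and sum over $i$. This gives $\int\|Tu_k\|^2dk\le(1+C_\chi/L)^2\|T\|_{HS}^2$. The Cauchy–Schwarz inequality completes the proof.

(ii) A change of variables gives

$$
\langle hu_k,u_k\rangle=L^d\int|\widehat\chi(v)|^2\,h(k+v/L)\,\frac{f(k+v/L)}{f(k)}\,dv. \tag{19}
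$$

Apply dominated convergence, using (2).

(iii) Let $\eta\in C_c^\infty(\mathbb R^d)$ equal $1$ on $\Omega$. The identity $u=u*\widehat{\eta_L}$ holds for $u=e^{i\langle\cdot,x\rangle}$ with $x\in D$. By continuity it holds almost everywhere for each $u\in\mathcal H_D$. Bessel's inequality and (2) give

$$
f(z)\sum_i|\phi_i(z)|^2\le\int|\widehat{\eta_L}(v)|^2\frac{f(z)}{f(z-v)}\,dv\le L^d\int|\widehat\eta(v)|^2(1+\|v\|/L)^{2\lambda}\,dv .
$$

Since $\|T_h\|_{HS}^2\le\int h^2f\sum_i|\phi_i|^2$, the first assertion follows. We also obtain $\limsup L^{-d}\|T_h\|_{HS}^2\le(2\pi)^{-d}\|\eta\|_2^2\|h\|_2^2$.

Conversely, (i), (19) and Fatou's lemma give $\liminf L^{-d}\|T_h\|_{HS}^2\ge(2\pi)^{-d}\|\chi\|_2^2\|h\|_2^2$. Both $\|\eta\|_2^2$ and $\|\chi\|_2^2$ can be taken arbitrarily close to $|\Omega|$. ∎

Put $\delta_\mu^*=\sqrt{(\mu-1)(\mu-2)}$, the support for which the first term of (17) vanishes. We consider two cases.

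* For $d\le3$, let $P_\mu=P(\varphi_\mu)$, and let $g$ be as in (18).
* For $4\le d\le7$, let $P_\mu=P(C_{\mu,\delta_\mu^*})$, and let $g=-2\lambda(\lambda+1)t^2$.

In both cases $g\in L^2(\mathbb R^d)$, and we set

$$
K_{d,\nu}=\frac1{4(2\pi)^d}\int g(z)^2\,dz .
$$

**Theorem 3.** *Let $d\le7$. There is $\mu_0$ such that, for all $\mu\ge\mu_0$ and $L\ge1$, the measures $P_\mu$ and $P(M)$ on $D=L\Omega$ are equivalent, and*

$$
\mathrm{KL}\asymp\frac{L^d}{\mu^2},\qquad \mathrm{TV}\asymp\min\Big\{1,\frac{L^{d/2}}\mu\Big\}. \tag{20}
$$

*For fixed $L$, $\mu^2\,\mathrm{KL}\to\frac14\|T_g\|_{HS}^2$. If $\mu$ and $L$ both tend to infinity, at any rates, then $\mathrm{KL}\sim K_{d,\nu}|D|/\mu^2$.*

*If $\mu\to\infty$ and $K_{d,\nu}|D|/\mu^2\to\kappa\in[0,\infty]$, then*

$$
\mathrm{TV}\longrightarrow2\Phi\big(\sqrt{\kappa/2}\big)-1, \tag{21}
$$

*where $\Phi$ is the standard normal distribution function.*

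*Proof.* Write the spectral density of $P_\mu$ as $(1+h)f$. By Theorem 2, $\sup|h|=O(1/\mu)$ and $\|\mu h-g\|_2=O(1/\mu)$. Lemma 6(iii) gives

$$
\|\mu T_h-T_g\|_{HS}\le CL^{d/2}/\mu .
$$

The measures are therefore equivalent for large $\mu$, and

$$
\mu^2\,\mathrm{KL}=\tfrac14\mu^2\|T_h\|_{HS}^2\{1+O(1/\mu)\}=\tfrac14\|T_g\|_{HS}^2+O(L^d/\mu).
$$

By Lemma 6(ii), $T_g\ne0$ on any ball. The norm $\|T_g\|_{HS}$ is invariant under translation of $D$ and increases with $D$, and every $L\Omega$ contains a translate of one fixed ball. So this norm is bounded below for $L\ge1$. Combined with Lemma 6(iii), this gives $\|T_g\|_{HS}^2\asymp L^d$. The statements about KL follow, and (7) gives the rest of (20).

Now let $0<\kappa<\infty$. Then $\max|\varepsilon_i|\to0$ and $\sum\varepsilon_i^2\to4\kappa$. By Lyapunov's theorem, the log-likelihood ratio $\Lambda$ in (6) tends in law to $N(-\kappa,2\kappa)$ under $P(M)$. Hence $\mathrm{TV}=E(1-e^\Lambda)_+$ tends to the limit in (21).

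The case $\kappa=0$ follows from (20). If $\kappa=\infty$, restrict the observations to a ball in $D$ for which the corresponding limit is finite but arbitrarily large. ∎

The change of support for $d\ge4$ is forced, and for $d\ge8$ no change suffices.

**Theorem 4.** *Let $d\ge4$, $\mu\ge\lambda$ and $\sigma^2,\delta>0$. On any bounded set with nonempty interior, $P(\sigma^2\mathcal{GW}_{\nu,\mu,\delta})$ and $P(M)$ are orthogonal, unless $d\le7$ and $\sigma^2\mathcal{GW}_{\nu,\mu,\delta}=C_{\mu,\delta_\mu^*}$. In particular, $P(\varphi_\mu)$ and $P(M)$ are orthogonal for every $\mu\ge\lambda$.*

*Proof.* We may take $D$ to be an open ball of diameter less than $\delta/2$, and $L=1$. Write the covariance as $\omega I[p]$, with $p(x)=(1-x/\delta)_+^{\mu-1}$ and $\omega>0$. Using a smooth cutoff, split $p=p^0+p^1$, where $p^0$ is smooth and vanishes for $x\ge3\delta/4$, and $p^1$ vanishes on $[0,\delta/2]$.

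The function $e^xp^0(x)$ extends to an element of $C_c^\infty(\mathbb R)$. So Lemma 5 applies to $p^0$, with a Schwartz function $\varrho$ and the coefficients (16). It gives

$$
h^0:=\frac{\omega\,\widehat{I[p^0]}}f-1=(\omega-1)-\omega\lambda b_1t+\omega\binom{-\lambda}2b_2t^2+O(t^3).
$$

The kernel $I[p^1](\|x-x'\|)$ is smooth on $D\times D$. Its quadratic form at $u_k$ is a constant multiple of

$$
f(k)^{-1}\iint\chi(x)\chi(x')\,e^{-i\langle k,x-x'\rangle}\,I[p^1](\|x-x'\|)\,dx\,dx',
$$

which decays faster than any power of $\|k\|$.

Suppose that the measures are equivalent, and let $T$ be the Hilbert–Schmidt operator of Section 2.4. Then $\langle Tu_k,u_k\rangle$ equals $\langle h^0u_k,u_k\rangle$ up to a rapidly decreasing term. By Lemma 6(i) and (ii), $h^0$ cannot be asymptotic to $b\|z\|^{-\alpha}$ with $b\ne0$ and $2\alpha\le d$.

This forces $\omega=1$ and, since $d\ge4$, also $b_1=0$. The latter means $\delta=\delta_\mu^*$. If $d\ge8$, it further forces $b_2=0$. But $b_1=0$ gives

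$$
b_2=\frac{10-4\mu}{(\mu-1)(\mu-2)},
$$

which is nonzero because $\mu\ge\lambda>4$.

The last assertion follows from $\delta_\mu\ge\mu-\frac12>\delta_\mu^*$. ∎

Some consequences for sparsity follow. The proportion of pairs of points of $D$ that lie within the support is of order $\min\{1,(\mu/L)^d\}$. Compare this with (21), as $\mu\to\infty$.

* For $d=1$ and $\mu\ll L\ll\mu^2$, the proportion tends to zero and the two models are still indistinguishable.
* For $d=2$, the proportion tends to zero exactly when $\mathrm{TV}\to1$.
* For $d=3$, the models separate as soon as $L\gg\mu^{2/3}$, while the support can still cover the whole region.

In all three cases, Corollary 2 bounds the loss of kriging efficiency by $O(\mu^{-2})$.

## 5. Numerical illustration

The constant in Corollary 1 is explicit for $\nu=0$ and $\nu=1$:

$$
c_0=2e^{-2}\approx0.2707,\qquad c_1=(7+4\sqrt3)\,e^{-1-\sqrt3}\approx0.9065 .
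$$

The table compares the bounds (15) with the maximal errors reported in Table 2 of [3].

| $\nu$ | $\mu$ | Lower bound | Error in [3] | Upper bound |
|---|---|---|---|---|
| 0 | 10 | 0.01592 | 0.02800 | 0.03867 |
| 0 | 40 | 0.00576 | 0.00682 | 0.00732 |
| 0 | 160 | 0.00162 | 0.00170 | 0.00172 |
| 1 | 10 | 0.04317 | 0.08346 | 0.12950 |
| 1 | 40 | 0.01778 | 0.02218 | 0.02450 |
| 1 | 160 | 0.00530 | 0.00564 | 0.00577 |

The growth of the error with $\nu$, observed in [3], is explained by the linear growth of $c_\nu$.

The constant $K_{d,\nu}$ follows from $\int t^k\,dz=\pi^{d/2}\Gamma(k-d/2)/\Gamma(k)$. For the exponential model, $K_{1,0}=1/16$ and $K_{2,0}=21/(64\pi)$. With the scale restored, a large planar region $D$ therefore gives $\mathrm{KL}\sim21\,|D|/(64\pi\beta^2\mu^2)$.

## 6. Conclusions

The Matérn limit of the generalized Wendland model is attained at the exact rate $1/\mu$. This holds for the correlation functions and for the ratio of spectral densities. For $d\le3$ it also holds for the Gaussian measures on a fixed region. Convergence of the measures needs the support $\beta\sqrt{(\mu-1)(\mu-2)}$ and a matching variance for $4\le d\le7$, and it is impossible for $d\ge8$.

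The leading constants are sharp, but we have not optimized the other constants in (13), and the threshold $\mu_0$ in Theorem 3 is not explicit. Theorem 1 covers every valid model except those with $d=1$, $\nu<0$ and $\mu<1$.
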